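\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\varphi}

\begin{document}
\let\le=\leqslant
\let\ge=\geqslant

\title{A short proof of the Khukhro--Makarenko theorem on finite
$p$-groups with a Frobenius group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $FH$ be a Frobenius group of automorphisms of a finite $p$-group
$P$, where the kernel $F$ is a cyclic $p$-group and the fixed points of
the complement $H$ form a subgroup of class $c$. Khukhro and Makarenko
proved that some characteristic subgroup of $P$ has
$(c,|F|,|C_P(F)|)$-bounded index and $(c,|H|)$-bounded nilpotency class.
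We give a short proof that assumes only textbook facts. In particular,
we do not assume the Lie ring theorem of Khukhro, Makarenko, and
Shumyatsky on which the original proof rests. Its case of complex Lie
algebras suffices, and we prove this case by means of a single
proposition on shortening commutators.
\end{abstract}

\section{Introduction}

A $p$-automorphism of a non-trivial finite $p$-group always has
non-trivial fixed points, but when these are few, theorems on
fixed-point-free automorphisms of Lie rings still say much about the
group. For automorphisms of order $p$, Alperin \cite{al} obtained in
this way a bound for the derived length from Higman's theorem
\cite{hi}, and Khukhro \cite{kh85} obtained a subgroup of bounded index
and bounded nilpotency class.

Khukhro and Makarenko \cite{km} applied this approach to a Frobenius
group of automorphisms $FH$ with cyclic kernel $F$ and complement $H$.
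In that setting the fixed-point-free case had been settled by Makarenko
and Shumyatsky \cite{ms} for $F$ of prime order, and by Khukhro,
Makarenko, and Shumyatsky \cite{kms} in general. Our purpose is to give
a simpler proof of the main result of \cite{km}. As usual, a quantity is
called $(a,b,\dots)$-bounded if it does not exceed a function of
$a,b,\dots$ alone.

\begin{theorem}[{\cite[Theorem~1.1]{km}}]\label{t-main}
Let $FH$ be a Frobenius group of automorphisms of a finite $p$-group
$P$, with cyclic kernel $F$ of order $p^k$ and complement $H$. If
$C_P(H)$ is nilpotent of class $c$, then $P$ contains a characteristic
subgroup of $(c,|F|,|C_P(F)|)$-bounded index and of $(c,|H|)$-bounded
nilpotency class.
\end{theorem}

Most of the difficulty of the original proof lies in the Lie ring
theorem that it quotes from \cite[\S\S\,4,\,5]{kms}. There the
hypothesis on $H$ is converted into a `selective nilpotency' condition
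on certain independent sequences of residues modulo $|F|$. Numerical
lemmas on polynomials give an Engel condition for residues of large
additive order, and this leads to a bound for the derived length. The
metabelian case is then treated separately, and a nilpotency criterion
of P.~Hall's type completes the argument. The later extension to Lie
type algebras \cite{mak} follows the same route.

In \S\,\ref{s-lie} we prove the Lie theorem for complex algebras
directly. The new ingredient is Proposition~\ref{p-short}, which
expresses every sufficiently long commutator through shorter ones. It
requires neither solubility nor any restriction on the orders of
residues. Using it twice, we show that the last non-zero term of the
lower central series of $C_L(H)$ lies in a bounded term of the upper
central series of the algebra $L$, so that induction on $c$ applies.
Independent sequences, the numerical lemmas, the metabelian case, and
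Hall's criterion are not needed.

Several ideas in \S\,\ref{s-lie} come from \cite{kms} and its precursor
\cite{ms}. These are the comparison of degrees in sums over $H$-orbits,
the use of the $F$-conjugates of $C_L(H)$, the alternative between many
different degrees and one frequently repeated degree, and, above all,
the application of the Kreknin--Shalev theorem \cite{kr,sh} modulo the
centralizer of an ideal with few components, within an induction on $c$.

The passage to groups in \S\,\ref{s-gr} keeps the plan of
\cite{al,kh85,km}, which is to bound the order of a lower central factor
of every invariant subgroup. However, a routine compactness argument
takes us straight to complex algebras. It replaces the combinatorial
proposition on free Lie rings in \cite{km} and the work with non-direct
sums of eigenspaces. We also define the characteristic subgroup at once,
which makes the theory of powerful $p$-groups unnecessary. The resulting
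bound for the class is explicit, while for the index the compactness
argument gives only the existence of a bound. The results of \cite{km}
on order, rank, and exponent are independent of Theorem~\ref{t-main} and
are not considered here.

\section{Lie algebra technique}\label{s-lie}

Lie algebras in this section are over $\mathbb C$ and may have infinite
dimension. Commutators are left-normed, $[x,y,z]=[[x,y],z]$, and
$[V,{}_jK]$ stands for $[V,K,\dots,K]$ with $j$ copies of $K$. The terms
of the derived, lower central, and upper central series are $L^{(i)}$,
$\gamma_i(L)$, and $Z_i(L)$, with $L^{(0)}=\gamma_1(L)=L$. We write
$\langle X\rangle$ for the subalgebra generated by $X$. In a
$(\Z/n\Z)$-graded algebra $L=\bigoplus_a L_a$, elements of $L_a$ are
\emph{homogeneous of degree} $a$, and a subspace $V$ is
\emph{homogeneous} if it is the sum of the subspaces $V_a=V\cap L_a$.
Group actions need not be faithful.

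Our aim is the following case of the Khukhro--Makarenko--Shumyatsky
theorem \cite{kms}.

\begin{theorem}\label{t-lie}
Let a Frobenius group $FH$ with cyclic kernel $F$ of order $n$ and
complement $H$ of order $q$ act by automorphisms on a complex Lie
algebra $L$. If $C_L(F)=0$ and $C_L(H)$ is nilpotent of class at most
$c$, then $L$ is nilpotent of class at most $g(c,q)$, a number depending
only on $c$ and $q$.
\end{theorem}

We start with Kreknin's theorem \cite{kr} in the form noticed by Shalev
\cite{sh}. The classical proof is included for completeness.

\begin{lemma}\label{l-kr}
If a $(\Z/n\Z)$-graded Lie algebra $L$ has $L_0=0$ and at most $w$
non-zero components, then $L^{(2^w-1)}=0$.
\end{lemma}

\begin{proof}
Fix integers $0<d_1<\dots<d_w<n$. We show by induction on $i=0,\dots,w$
that
$$
L^{(2^i-1)}\subseteq A_i:=\langle L_{d_{i+1}},\dots,L_{d_w}\rangle
$$
for every graded algebra $L=L_{d_1}\oplus\dots\oplus L_{d_w}$. The case
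$i=0$ is trivial, and the case $i=w$ gives the lemma. Let $i\ge1$ and
$M=L^{(2^{i-1})}$. By induction and the Jacobi identity,
$M\subseteq[L,A_{i-1}]=\sum_{j\ge i}[L,L_{d_j}]$, so that
$$
M_{d_i}\subseteq\sum_{j\ge i}[L_{n+d_i-d_j},L_{d_j}].
$$
The term with $j=i$ vanishes because $L_0=0$. In the other terms both
subscripts lie strictly between $d_i$ and $n$. Hence
$M_{d_i}\subseteq A_i$, and the induction hypothesis for $M$ gives
$L^{(2^i-1)}=M^{(2^{i-1}-1)}\subseteq
\langle M_{d_i},\dots,M_{d_w}\rangle\subseteq A_i$.
\end{proof}

For the rest of the section, $L$ and $FH$ are as in Theorem~\ref{t-lie},
and $C=C_L(H)$. Let $\f$ generate $F$ and let $\omega$ be a primitive
$n$th root of unity. The eigenspaces
$L_a=\{x\in L\mid x^\f=\omega^ax\}$ form a $(\Z/n\Z)$-grading with
$L_0=0$, and a subspace is homogeneous exactly when it is $F$-invariant.

For $h\in H$ define $r_h\in\Z/n\Z$ by $h\f h^{-1}=\f^{r_h}$; then
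$L_a^h=L_{r_ha}$. Since $FH$ is a Frobenius group, the $q$ residues
$r_ha$ are distinct whenever $a\ne0$. In particular, $r_h-1$ is
invertible in $\Z/n\Z$ for $h\ne1$.

\begin{notation}
For $x\in L$ put $\hat x=\sum_{h\in H}x^h$. For $S\subseteq\Z/n\Z$ put
$$
E(S)=\{(r_h-1)^{-1}(s-s')\mid s,s'\in S,\ 1\ne h\in H\}.
$$
This set has at most $q|S|^2$ elements and lies in the additive subgroup
generated by $S$.
\end{notation}

The elements $\hat x$ with $x$ homogeneous span $C$. For $x\in L_a$,
$a\ne0$, we have $\hat x^{\f^j}=\sum_h(\omega^{r_ha})^jx^h$, where the
$q$ numbers $\omega^{r_ha}$ are distinct. Inverting a Vandermonde matrix
we see that
\begin{equation}\label{e-span}
\text{every homogeneous $x$ is a linear combination of }
\hat x,\ \hat x^\f,\ \dots,\ \hat x^{\f^{q-1}}.
\end{equation}
Thus $L=0$ if $c=0$, and from now on we assume that $c\ge1$.

\begin{lemma}\label{l-sep}
Let $S\subseteq\Z/n\Z$, and let $\theta\colon L\to L$ be a linear map
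such that $\theta(C)=0$ and $\theta(L_b)\subseteq\sum_{s\in S}L_{b+s}$
for all $b$. Then $\theta(L_b)=0$ for all $b\notin E(S)$.
\end{lemma}

\begin{proof}
For $x\in L_b$ the equation $\theta(\hat x)=0$ reads
$\theta(x)=-\sum_{h\ne1}\theta(x^h)$. If $\theta(x)\ne0$, then comparing
degrees gives $b+s=r_hb+s'$ for some $s,s'\in S$ and $h\ne1$, that is,
$b\in E(S)$.
\end{proof}

We shall reorder the entries of commutators by the Jacobi identity in
the form
\begin{equation}\label{e-swap}
[v,\dots,x,y,\dots]-[v,\dots,y,x,\dots]=[v,\dots,[x,y],\dots].
\end{equation}

\begin{proposition}\label{p-short}
There is a $(c,q)$-bounded number $N$ with the following property. Let
$K$ be an $FH$-invariant subalgebra of $L$ and let $v\in L$ be
homogeneous. Then $[v,{}_NK]$ is contained in the span $R$ of the
commutators $[v,y_1,\dots,y_{N-1}]$ in which all the $y_i$ belong to $K$
and at least one belongs to $[K,K]$.
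\end{proposition}

\begin{proof}
Put $t=qc$, $e=q(q+1)^{2t}$, and $N=(e+t)^2$. Let $v\in L_b$, and
suppose that $[v,x_1,\dots,x_N]\notin R$ for some $x_i\in K_{a_i}$. By
\eqref{e-swap}, a commutator of $v$ with $N$ elements of $K$ does not
change modulo $R$ when these elements are permuted. In particular, we
are free to renumber the $x_i$.

Let $S$ consist of the sums $\rho_1a_1+\dots+\rho_ta_t$ in which each
$\rho_i$ is either $0$ or one of the $r_h$, and let $E=E(S)$; then
$|E|\le e$. We claim that
\begin{equation}\label{e-trap}
b+\sum_{i\in J}a_i\in E\qquad\text{for every }J\subseteq\{t+1,\dots,N\}.
\end{equation}
Suppose that this fails for some $J$. Move the $x_i$ with $i\in J$ next
to $v$, so that the commutator begins with a homogeneous segment $u$
whose degree is not in $E$. Now expand $x_1,\dots,x_t$ according to
\eqref{e-span}. As $t=qc$, each resulting commutator has $c$ entries
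$\hat x_{i_1}^{\f^j},\dots,\hat x_{i_c}^{\f^j}$ with the same $j$, where
$i_1<\dots<i_c\le t$. All the new entries lie in $K$, so these $c$ can
be moved next to $u$. Since $C$ has class at most $c$, the map
$y\mapsto[y,\hat x_{i_1},\dots,\hat x_{i_c}]$ satisfies the hypotheses
of Lemma~\ref{l-sep} with our set $S$. Therefore
$$
[u,\hat x_{i_1}^{\f^j},\dots,\hat x_{i_c}^{\f^j}]
=[u^{\f^{-j}},\hat x_{i_1},\dots,\hat x_{i_c}]^{\f^j}=0.
$$
Hence $[v,x_1,\dots,x_N]\in R$, a contradiction. This proves
\eqref{e-trap}.

Taking $|J|=1$ in \eqref{e-trap} shows that $a_{t+1},\dots,a_N$ take at
most $e$ values. So $a_1,\dots,a_N$ take at most $e+t$ values, and some
value $d$ occurs at least $e+t$ times. Renumber so that
$a_1=\dots=a_{t+e}=d$, and apply \eqref{e-trap} to the new numbering.
The new set $E$ lies in the subgroup $\Z d$ and contains
$$
b,\ b+d,\ \dots,\ b+ed.
$$
Since $|E|\le e$, two of these residues coincide, so the list covers the
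whole coset $b+\Z d=\Z d$. Thus $b+ld=0$ for some $0\le l\le e$. But
then $[v,x_1,\dots,x_l]\in L_0=0$, a final contradiction.
\end{proof}

\begin{corollary}\label{c-der}
If $V$ is a homogeneous ideal of $L$, then
$[V,{}_{N^s}L]\subseteq[V,L^{(s)}]$ for all $s\ge0$.
\end{corollary}

\begin{proof}
The case $s=0$ is trivial. Assume the assertion for $s$ and put
$K=L^{(s)}$. Applying it in turn to the homogeneous ideals $V$, $[V,K]$,
$[V,K,K],\dots$ we get $[V,{}_{N^{s+1}}L]\subseteq[V,{}_NK]$. By
Proposition~\ref{p-short} the right-hand side lies in $[V,[K,K]]$,
because both $V$ and $[V,[K,K]]$ are ideals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lie}]
It is enough to find a $(c,q)$-bounded number $T$ such that
$\gamma_c(C)\subseteq Z_T(L)$. Indeed, fixed points of $F$ and of $H$ in
$L/Z_T(L)$ lift to fixed points in $L$ by averaging. So this quotient
then satisfies the hypotheses with $c-1$ in place of $c$, and we can put
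$g(c,q)=g(c-1,q)+T$, starting from $g(0,q)=0$.

The space $\gamma_c(C)$ is spanned by the elements
$z=[\hat x_1,\dots,\hat x_c]$ with homogeneous $x_i$. Fix such a $z$ and
one of its homogeneous components $v$; we must show that $v\in Z_T(L)$.
The degrees occurring in $z$ form a set $S$ with $|S|\le q^c$, so the
set $E=E(S)$ has at most $q^{2c+1}$ elements. Since $[C,z]=0$,
Lemma~\ref{l-sep} applied to $y\mapsto[y,z]$ gives $[L_b,z]=0$ for
$b\notin E$. Taking homogeneous components we obtain
\begin{equation}\label{e-few}
[v,L_b]=0\qquad\text{for }b\notin E.
\end{equation}

Let $I_j=\sum_{i=0}^j[\mathbb Cv,{}_iL]$. Proposition~\ref{p-short} with
$K=L$ gives $I_N=I_{N-1}$, so $I=I_{N-1}$ is a homogeneous ideal
containing $v$. If a commutator $[v,y_1,\dots,y_j]$ has a homogeneous
entry $y_i$ of degree outside $E$, then it lies in $I_{j-1}$: move $y_i$
next to $v$ by \eqref{e-swap} and use \eqref{e-few}. Hence $I$ is
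spanned by the commutators $[v,y_1,\dots,y_j]$ with $0\le j<N$ in which
all the $y_i$ are homogeneous with degrees in $E$. In particular, $I$
has at most $w=(1+q^{2c+1})^N$ non-zero components.

A component $L_b$ centralizes $I$ unless $b$ is the difference of two
degrees occurring in $I$. The centralizer $C_L(I)$ is a homogeneous
ideal, so $L/C_L(I)$ is a graded algebra with at most $w^2$ non-zero
components, none of degree $0$. By Lemma~\ref{l-kr} we have
$[I,L^{(s)}]=0$ for $s=2^{w^2}$. By Corollary~\ref{c-der} it follows
that $v\in I\subseteq Z_T(L)$ for $T=N^s$.
\end{proof}

\section{Nilpotency class}\label{s-gr}

From now on $FH$ is a Frobenius group whose kernel $F$ is generated by
an element $\f$ of order $n=p^k$. The order $q$ of $H$ divides $n-1$ and
is therefore prime to $p$. The first lemma is standard.

\begin{lemma}\label{l-sec}
Let $F$ act on a finite $p$-group $P$ with $|C_P(F)|\le p^m$, and let
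$V=A/B$ be an $F$-invariant section of $P$.

{\rm (a)} We have $|C_V(F)|\le p^m$.

{\rm (b)} If $V$ is abelian of exponent dividing $p^e$, then
$|V|\le p^{mne}$.
\end{lemma}

\begin{proof}
(a) Let $X/B=C_V(F)$. The map $x\mapsto x^{-1}x^\f$ sends $X$ into $B$,
and its non-empty fibres are cosets of $C_X(F)$. Hence $|X|\le p^m|B|$.

(b) Write $V$ additively. As $(\f-1)^n\equiv\f^n-1=0\pmod p$, the
endomorphism $(\f-1)^{ne}$ annihilates $V$. By (a) the kernel of $\f-1$
has order at most $p^m$, so the kernel of $(\f-1)^{ne}$ has order at
most $p^{mne}$.
\end{proof}

We use the associated Lie ring
$L(Q)=\bigoplus_i\gamma_i(Q)/\gamma_{i+1}(Q)$ of a finite $p$-group $Q$,
whose bracket is induced by group commutation. Its $i$th summand is
additively generated by commutators of weight $i$ (see
\cite[\S\,3.2]{book}). We also use the fact that if a $p'$-group acts on
$Q$, then its fixed points in an invariant section are images of its
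fixed points in $Q$ (see \cite[Theorem~1.6.2]{book}).

\begin{lemma}\label{l-exp}
Put $f=g(c,q)+1$. There is a $(c,n,m)$-bounded number $e$ with the
following property. If $FH$ acts on a finite $p$-group $Q$ so that
$|C_Q(F)|\le p^m$ and $C_Q(H)$ has class at most $c$, then the exponent
of $\gamma_f(Q)/\gamma_{f+1}(Q)$ divides $p^e$.
\end{lemma}

\begin{proof}
For any such $Q$ we have $p^mC_{L(Q)}(F)=0$ by Lemma~\ref{l-sec}(a).
The subring $C_{L(Q)}(H)$ is additively generated by images of elements
of $C_Q(H)$, and so it is nilpotent of class at most $c$.

There are only finitely many groups $FH$ with a given $n$, so we may fix
$FH$, as well as $c$ and $m$. If no suitable $e$ exists, then for each
$j=1,2,\dots$ there are a group $Q_j$ as in the lemma and elements
$x_{1j},\dots,x_{fj}\in L(Q_j)$ such that $[x_{1j},\dots,x_{fj}]$ has
additive order greater than $p^j$. In the Cartesian product
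$\Lambda=\prod_jL(Q_j)$ put $x_i=(x_{i1},x_{i2},\dots)$. Then
$[x_1,\dots,x_f]$ has infinite additive order, so its image in the
complex Lie algebra $L=\Lambda\otimes_\Z\mathbb C$ is non-zero.

The group $FH$ acts on $\Lambda$ coordinatewise, and hence on $L$. By
averaging, $C_L(F)$ and $C_L(H)$ are spanned by the images of
$C_\Lambda(F)$ and $C_\Lambda(H)$, respectively. Since
$p^mC_\Lambda(F)=0$, we have $C_L(F)=0$; since $C_\Lambda(H)$ has class
at most $c$, so does $C_L(H)$. Theorem~\ref{t-lie} now gives
$\gamma_f(L)=0$, a contradiction.
\end{proof}

The last step is a variant of the argument behind P.~Hall's theorem
\cite[Theorem~2.56]{hall}, which is quoted at the corresponding point of
\cite{km}.

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $|C_P(F)|=p^m$, take $f$ and $e$ from Lemma~\ref{l-exp}, and put
$B=p^{mne+1}$. Let $Q$ be the intersection of the kernels of all
homomorphisms from $P$ to the symmetric group of degree $B$. This is a
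characteristic subgroup. By Lemma~\ref{l-sec}(b) applied to the Frattini
quotient, $P$ can be generated by $mn$ elements. So there are at most
$(B!)^{mn}$ such homomorphisms, each with kernel of index at most $B!$,
and therefore the index of $Q$ is $(c,n,m)$-bounded.

It remains to show that the class of $Q$ is at most the $(c,q)$-bounded
number $f$. Since $Q$ is $FH$-invariant, Lemmas~\ref{l-exp}
and~\ref{l-sec}(b) give
$$
|\gamma_f(Q)/\gamma_{f+1}(Q)|\le p^{mne}.
$$
If $\gamma_{f+1}(Q)\ne1$, choose a subgroup $D$ of index $p$ in
$\gamma_{f+1}(Q)$ that is normal in $P$. Then $P$ acts by conjugation on
the set $\gamma_f(Q)/D$, which has at most $B$ elements. By its
definition $Q$ acts trivially on this set, that is,
$\gamma_{f+1}(Q)=[\gamma_f(Q),Q]\le D$. This contradiction shows that
$\gamma_{f+1}(Q)=1$.
\end{proof}

\end{document}
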